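\documentclass[12pt]{amsart}
\usepackage{amssymb, amsfonts, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\tord}{tord}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sg}{sign}

\begin{document}

\title[Completeness of the $\sigma\tau$-pizza]{A Short Proof of the Outer Lipschitz
Classification of Normal Pairs of H\"older Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A normal pair consists of two normally embedded H\"older triangles whose boundary arcs
realize the distances between the triangles. Birbrair and Gabrielov proved that such a pair
is determined, up to outer Lipschitz equivalence, by a combinatorial invariant called the
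$\sigma\tau$-pizza. We give a simpler proof of their theorem. A map that respects the pizza
on the first triangle extends to the second triangle as soon as it respects the order of
the nearest arcs, and the extension is given by a single formula of McShane type.
The permutation $\sigma$ and the correspondence $\tau$ are needed only to check that order.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

We fix a polynomially bounded o-minimal structure over $\R$, with field of exponents $\F$.
Sets and maps are assumed to be definable in this structure, and are considered as germs at
the origin. The reader may think of semialgebraic germs, for which $\F=\mathbb Q$.

The distance between two points of a germ $X\subset\R^n$ can be measured in $\R^n$
(the \emph{outer metric}) or along paths in $X$ (the \emph{inner metric}). When the two
metrics are equivalent, $X$ is called \emph{normally embedded}. Birbrair \cite{B} classified
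surface germs up to inner bi-Lipschitz homeomorphisms by cutting them into H\"older
triangles. For the outer metric, already the union of two normally embedded H\"older
triangles $T$ and $T'$ has a rich geometry. If $T'$ is the graph of a Lipschitz function on
$T$, this geometry is described by the \emph{minimal pizza} of the function, introduced by
Birbrair, Fernandes, Gabrielov and Grandjean \cite{BFGG}.

Birbrair and Gabrielov \cite{BG} considered the wider class of \emph{normal pairs} $(T,T')$
and defined their outer Lipschitz invariant, the \emph{$\sigma\tau$-pizza}. It consists of
the minimal pizzas of the functions $\dist(\cdot,T')$ on $T$ and $\dist(\cdot,T)$ on $T'$,
a bijection $\sigma$ between the maximum zones of these pizzas, and a signed bijection $\tau$
between their coherent slices. In \cite[Theorem 5.3]{BG2} they proved that the invariant is
complete: \emph{normal pairs with combinatorially equivalent $\sigma\tau$-pizzas are outer
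Lipschitz equivalent}. The present paper gives a new proof of this result
(Theorem \ref{complete} below). The realization theorems of \cite[Sections 6 and 7]{BG2}
concern a separate question, which we do not consider.

In \cite{BG2} the totally transverse pairs are treated first. In the general case, the two
pizzas are made compatible using \cite[Proposition 3.9]{BG}. Each pair of coherent slices is
then identified with the union of a triangle and a graph by \cite[Theorem 3.20]{BG}, which in
turn relies on \cite[Proposition 2.20]{GS}, and the resulting maps are glued together.
We use none of these results. Apart from basic o-minimal geometry, we need only the
description of the minimal pizza of one function, and the relations that define $\sigma$
and $\tau$. One detail of the definition of $\tau$ is spelled out in Remark \ref{rem:tau}.

Section \ref{sec:prelim} collects standard facts about arcs and pizzas.

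In Section \ref{sec:shadows} we associate with an arc its \emph{shadow}, the set of nearest
arcs in $T'$. Shadows are intervals, so any two disjoint shadows come in a definite order.
Theorem \ref{extension} states that a map which preserves the distance to $T'$ and the order
of disjoint shadows extends over $T'$. The extension is constructed on the whole of $T'$ at
once, with no reference to pizzas. It is given by the formula of McShane \cite{McShane}, with
the distance replaced by an asymmetric function chosen to make the result increasing and
bi-Lipschitz. For the asymmetric form of McShane's formula, see Must\u{a}\c{t}a
\cite{Mustata}.

In Section \ref{sec:tau} we recall $\sigma$ and $\tau$ and locate the shadows of arcs of $T$.
In Section \ref{sec:invariant} we check that the $\sigma\tau$-pizza determines the order of
disjoint shadows, which completes the proof.

Three ingredients are shared with \cite{BG2}: the arc criterion of Fernandes
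\cite{Fernandes}, the computation of tangency orders through a nearest arc, and the passage
from an arc of a transverse slice to its supporting arc. Shadows appear, for totally
transverse pairs, in \cite[Lemma 5.6]{BG2}.

\section{Preliminaries}\label{sec:prelim}

We use definable choice, curve selection and the other basic properties of o-minimal
structures (see \cite{DM}). We write $X^t=X\cap\{|x|=t\}$, where $t>0$ is small, and
$A\asymp B$ when each of $A$ and $B$ is bounded by a constant multiple of the other.

\begin{definition}\label{arc}
An \emph{arc} is a curve germ $\gamma:[0,\epsilon)\to\R^n$ with $|\gamma(t)|=t$. The arcs
lying in $X$ form its \emph{Valette link} $V(X)$. The \emph{order} of a function
$ct^q+o(t^q)$, where $c\ne0$, is $q$, and the order of the zero function is $\infty$.
We write $\ord_\gamma f$ for the order of $f(\gamma(t))$. The \emph{tangency order}
$\tord(\gamma,\delta)$ is the order of $|\gamma(t)-\delta(t)|$. If an argument of $\tord$ is
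a germ or a set of arcs, the supremum over its arcs is taken.
\end{definition}

The tangency order is \emph{non-archimedean}: of the three tangency orders between three
arcs, the two smallest are equal. Since arcs are Lipschitz and
$|\gamma(s)-\delta(t)|\ge|s-t|$, we have
\begin{equation}\label{levels}
|\gamma(s)-\delta(t)|\asymp|s-t|+|\gamma(t)-\delta(t)|.
\end{equation}

\begin{remark}\label{uniform}
Consider a definable inequality which depends on a point $x$ and a constant $K\ge1$, and
becomes weaker as $K$ grows. If it holds, with some $K$, along each definable curve tending
to the origin, then it holds near the origin with a single $K$. Otherwise curve selection,
applied to the set of pairs $(x,1/K)$ for which it fails, would give a curve along which no
constant works.
\end{remark}

We call a map $H$ from $X$ onto $\tilde X$ an \emph{arc isometry} if $|H(x)|=|x|$ and
$\tord(H(\gamma),H(\delta))=\tord(\gamma,\delta)$ for all $\gamma,\delta\in V(X)$.

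\begin{proposition}\label{criterion}\emph{(See \cite{Fernandes}.)}
An arc isometry is an outer bi-Lipschitz homeomorphism.
\end{proposition}

\begin{proof}
By (\ref{levels}), $|H(x)-H(y)|\asymp|x-y|$ along each definable curve in $X\times X$
tending to the origin. Apply Remark \ref{uniform}.
\end{proof}

\begin{definition}\label{holder}
A \emph{$\beta$-H\"older triangle}, for $\beta\in\F$, $\beta\ge1$, is the image $T$ of
$\{(u,wu^\beta):u\ge0,\ 0\le w\le1\}\subset\R^2$ under an inner bi-Lipschitz homeomorphism.
The images $\gamma_1$ and $\gamma_2$ of the curves $w=0$ and $w=1$ are its \emph{boundary
arcs}. We write $T=T(\gamma_1,\gamma_2)$ and orient $T$ from $\gamma_1$ to $\gamma_2$.
\end{definition}

All triangles below are normally embedded, so that $\beta=\tord(\gamma_1,\gamma_2)$.
The next lemma is standard (compare \cite{Valette}).

\begin{lemma}\label{coordinate}
There is a function $v$ on $T$ which vanishes on $\gamma_1$, maps each $T^t$ onto
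$[0,t^\beta]$, and satisfies $|v(x)-v(y)|\asymp|x-y|$ for $x,y\in T^t$, uniformly in $t$.
\end{lemma}

\begin{proof}
Use $(u,w)$ as coordinates on $T$. Distances in $T$ are comparable with
$|\Delta u|+u^\beta|\Delta w|$, so the function $r=|x|$ satisfies $r\asymp u$ and
$r_w=O(u^\beta)$. Along a definable curve $w=w(u)$ on which $r$ is differentiable,
$u\,dw/du\to0$. Hence $r_u=\frac{d}{du}r(u,w(u))+o(1)$ has a positive limit along it.
By Remark \ref{uniform}, $r_u\ge c>0$ outside finitely many curves. Thus each curve
$w=\mathrm{const}$ meets $T^t$ once, and $\Delta u=O(t^\beta|\Delta w|)$ on $T^t$.
Take $v=r^\beta w$.
\end{proof}

The values of $v$ define a total order $\prec$ on $V(T)$, and
\begin{equation}\label{between}
\tord(\gamma,\delta)=\min\big(\tord(\gamma,\eta),\tord(\eta,\delta)\big)
\quad\text{for }\gamma\preceq\eta\preceq\delta.
\end{equation}
A \emph{zone} is a non-empty interval $W$ of $V(T)$. Its \emph{order} $\mu(W)$ is the infimum
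of the tangency orders of its arcs. We write $W_1\prec W_2$ if all arcs of $W_1$ precede all
arcs of $W_2$. By (\ref{between}), for any arc $\gamma$ in $\R^n$, the arcs $\eta$ of $T$ with
$\tord(\gamma,\eta)\ge s$ form a zone or the empty set, and so do those with
$\tord(\gamma,\eta)>s$.

\begin{definition}\label{pizza}
(See \cite{BFGG} and \cite[Section 2]{BG}.)
Let $f\ge0$ be a Lipschitz function on $T$ with $f(0)=0$, and let $q(\gamma)=\ord_\gamma f$.
Let arcs $\gamma_1=\lambda_0\prec\dots\prec\lambda_p=\gamma_2$ cut $T$ into
$\beta_\ell$-H\"older triangles $T_\ell=T(\lambda_{\ell-1},\lambda_\ell)$. Put
$q_\ell=q(\lambda_\ell)$, and let $Q_\ell$ be the set of values of $q$ on $V(T_\ell)$.
The triangle $T_\ell$ is a \emph{pizza slice} in the following two cases.\newline
$\bullet$ $Q_\ell$ is a point. We then put $\mu_\ell(q_\ell)=\beta_\ell$.\newline
$\bullet$ $Q_\ell$ is an interval with endpoints $q_{\ell-1}\ne q_\ell$, and there are a
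non-constant affine function $\mu_\ell(q)\le q$ on $Q_\ell$, with minimum $\beta_\ell$ and
maximum $\kappa_\ell\le\infty$, and a boundary arc $\tilde\lambda$ of $T_\ell$ (the
\emph{supporting arc}) such that
\begin{equation}\label{slice}
\mu_\ell(q(\gamma))=\min\big(\kappa_\ell,\tord(\gamma,\tilde\lambda)\big)
\quad\text{for all }\gamma\in V(T_\ell).
\end{equation}
If all $T_\ell$ are pizza slices, they form a \emph{pizza} with \emph{toppings}
$q_\ell,\beta_\ell,Q_\ell,\mu_\ell$. It is \emph{minimal} if no two adjacent slices form a
pizza slice together.
\end{definition}

\begin{proposition}\label{zones}
\emph{(See \cite{BFGG} and \cite[Section 2, in particular Proposition 2.30]{BG}.)}
Minimal pizzas for $f$ exist, and they all have the same toppings. There are zones
$\{\gamma_1\}=D_0\prec D_1\prec\dots\prec D_p=\{\gamma_2\}$ such that the minimal pizzas are
exactly the decompositions defined by arcs $\lambda_\ell\in D_\ell$. For $0<\ell<p$ one has
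$\mu(D_\ell)=\max(\mu_\ell(q_\ell),\mu_{\ell+1}(q_\ell))$.
\end{proposition}

From now on all pizzas are minimal.

\begin{remark}\label{point}
Let $Q_\ell$ be a point, and let $T_m$ be a slice adjacent to $T_\ell$. Then $Q_m$ is not a
point and $\mu_m(q_\ell)>\beta_\ell$, since otherwise $T_\ell\cup T_m$ would be a pizza slice.
Hence $D_{\ell-1}$ and $D_\ell$ have orders greater than $\beta_\ell$, and
$q_\ell>\beta_\ell$ if $p>1$.
\end{remark}

\begin{definition}\label{core}
Let $Y_\ell=D_{\ell-1}\cup V(T_\ell)\cup D_\ell$. The \emph{core} $C_\ell$ of $T_\ell$ consists
of the arcs $\gamma\in V(T_\ell)$ such that $q(\gamma)\ne q_{\ell-1},q_\ell$ if $Q_\ell$ is not
a point, and such that $\tord(\gamma,\lambda_{\ell-1})=\tord(\gamma,\lambda_\ell)=\beta_\ell$
if $Q_\ell$ is a point.
\end{definition}

By (\ref{slice}) and Remark \ref{point}, the cores are zones which do not depend on the choice
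of the arcs $\lambda_\ell$, and
\begin{equation}\label{chain}
D_0\prec C_1\prec D_1\prec\dots\prec C_p\prec D_p.
\end{equation}

\section{Shadows and the extension theorem}\label{sec:shadows}

Let $T'$ be an oriented normally embedded H\"older triangle in $\R^n$. For an arc $\gamma$ in
$\R^n$ put $q(\gamma)=\tord(\gamma,T')$. This supremum is attained: choose definably a point of
$T'^t$ nearest to $\gamma(t)$. By (\ref{levels}), $q(\gamma)$ is also the order of
$\dist(\cdot,T')$ on $\gamma$.

\begin{definition}\label{shadow}
The \emph{shadow} of $\gamma$ is the zone
$$Z(\gamma)=\{\gamma'\in V(T'):\tord(\gamma,\gamma')=q(\gamma)\}.$$
Arcs $\gamma$ and $\delta$ are \emph{separated} if
$\tord(\gamma,\delta)<\min(q(\gamma),q(\delta))$. Their shadows are then disjoint. We put
$\sg(\gamma,\delta)=+$ if $Z(\gamma)\prec Z(\delta)$, and $\sg(\gamma,\delta)=-$ otherwise.
\end{definition}

\begin{lemma}\label{basic}
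\emph{(a)} If $\gamma'\in Z(\gamma)$, then
$\tord(\gamma,\eta')=\min(q(\gamma),\tord(\gamma',\eta'))$ for all $\eta'\in V(T')$.\newline
\emph{(b)} If $\tord(\gamma,\delta)\ge q(\gamma)$, then $q(\delta)\ge q(\gamma)$ and
$Z(\delta)\subseteq Z(\gamma)$. Thus two arcs are separated if, and only if, their shadows are
disjoint.\newline
\emph{(c)} Let $\gamma',\delta'\in V(T')$, and let $\tord(\gamma,\gamma')$ and
$\tord(\delta,\delta')$ be greater than $\tord(\gamma,\delta)$. Then $\gamma$ and $\delta$ are
separated, $\tord(\gamma',\delta')=\tord(\gamma,\delta)$, and $\sg(\gamma,\delta)=+$ exactly
when $\gamma'\prec\delta'$.
\end{lemma}

\begin{proof}
All statements but the last one follow directly from the non-archimedean property. For the
last one, consider the arcs of $T'$ whose tangency order with $\gamma$, respectively with
$\delta$, exceeds $\tord(\gamma,\delta)$. They form two disjoint zones, which contain
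$Z(\gamma)\cup\{\gamma'\}$ and $Z(\delta)\cup\{\delta'\}$.
\end{proof}

\begin{lemma}\label{connected}
Let $W$ be a zone of a normally embedded H\"older triangle $T$. If an arc $\delta$ is separated
from all arcs of $W$, then $\sg(\gamma,\delta)$ is the same for all $\gamma\in W$.
\end{lemma}

\begin{proof}
Otherwise $Z(\gamma)\prec Z(\delta)\prec Z(\eta)$ for some $\gamma,\eta\in W$. Fix
$\delta'\in Z(\delta)$, and consider the segment of $T^t$ between $\gamma(t)$ and $\eta(t)$.
It is covered by two non-empty closed sets: the points that have a nearest point in $T'^t$
with $v\le v(\delta'(t))$, and those that have one with $v\ge v(\delta'(t))$. These sets
intersect. A definable choice of a common point gives an arc of $W$ whose shadow, being a
zone, contains $\delta'$. This arc is not separated from $\delta$, a contradiction.
\end{proof}

\begin{theorem}\label{extension}
Let $T'$ and $S'$ be oriented normally embedded H\"older triangles, and let $X$ and $\tilde X$
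be germs containing the boundary arcs of $T'$ and $S'$, respectively. Take shadows in $T'$ for
arcs of $X$, and in $S'$ for arcs of $\tilde X$. Let $h:X\to\tilde X$ be an arc isometry which
maps the boundary arcs of $T'$ to those of $S'$, in the same order, and which preserves $q$ and
the signs of all separated pairs of arcs. Then $h$ extends to an arc isometry
$X\cup T'\to\tilde X\cup S'$ that maps $T'$ onto $S'$ preserving orientation.
\end{theorem}

\begin{proof}
The two triangles have the same exponent $\beta'$, the tangency order of their boundary arcs.
We identify $T'^t$ and $S'^t$ with $[0,t^{\beta'}]$ by Lemma \ref{coordinate}. For $x\in X^t$,
let $r(x)=\dist(x,T'^t)$. Choose definably a point $a(x)\in T'^t$ nearest to $x$ and a point
$b(x)\in S'^t$ nearest to $h(x)$. For $K\ge1$, let
$$\rho(s)=\max(Ks,\,s/K),\qquad s\in\R.$$
This function is subadditive, does not decrease as $K$ grows, and satisfies $\rho(s)\ge s$.
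We claim that there is $K$ such that, for all small $t$ and all $x,y\in X^t$,
\begin{equation}\label{key}
b(x)-b(y)\le\rho\big(a(x)-a(y)\big)+K\big(r(x)+r(y)\big).
\end{equation}
By Remark \ref{uniform}, we may take $x=\gamma(t)$ and $y=\delta(t)$ for two fixed arcs.
If they are separated, then $a(x)-a(y)$ and $b(x)-b(y)$ have the same order by
Lemma \ref{basic}(c), and the same sign by assumption. Hence
$b(x)-b(y)\le\rho(a(x)-a(y))$ for large $K$. If they are not separated, then both differences
are $O(r(x)+r(y))$ by Lemma \ref{basic}(b), and (\ref{key}) again holds for large $K$.

Now define
\begin{equation}\label{formula}
F_t(s)=\inf_{y\in X^t}\Big(b(y)+Kr(y)+\rho\big(s-a(y)\big)\Big).
\end{equation}
Subadditivity gives $F_t(s)-F_t(s')\le\rho(s-s')$ for all $s,s'$, which means that
$$(s-s')/K\le F_t(s)-F_t(s')\le K(s-s')\quad\text{for }s>s'.$$
Taking $y=x$ in (\ref{formula}) for the upper bound, and using (\ref{key}) for the lower
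bound, we get
\begin{equation}\label{close}
|F_t(a(x))-b(x)|\le Kr(x)\quad\text{for all }x\in X^t.
\end{equation}
On the boundary arcs of $T'$ we have $r=0$, so $F_t$ fixes both ends of $[0,t^{\beta'}]$.
Therefore the maps $F_t$ form an orientation-preserving arc isometry $F:T'\to S'$.

Let $\gamma\in V(X)$, and let $\gamma'=a(\gamma)\in Z(\gamma)$. By (\ref{close}), $F(\gamma')$
belongs to the shadow of $h(\gamma)$. Lemma \ref{basic}(a) gives, for every $\eta'\in V(T')$,
$$\tord(h(\gamma),F(\eta'))=\min\big(q(\gamma),\tord(F(\gamma'),F(\eta'))\big)
=\tord(\gamma,\eta').$$
In particular, $h$ and $F$ agree on each arc of $X\cap T'$, hence on this germ.
Together they form the required arc isometry.
\end{proof}

\section{The permutation $\sigma$, the correspondence $\tau$ and the order of shadows}
\label{sec:tau}

\begin{definition}\label{normal}
Normally embedded H\"older triangles $T=T(\gamma_1,\gamma_2)$ and $T'=T(\gamma'_1,\gamma'_2)$
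form a \emph{normal pair} if
$\tord(\gamma_i,T')=\tord(\gamma_i,\gamma'_i)=\tord(\gamma'_i,T)$ for $i=1,2$.
\end{definition}

Let $\Lambda$ and $\Lambda'$ be minimal pizzas for $\dist(\cdot,T')$ on $T$ and for
$\dist(\cdot,T)$ on $T'$. We use the notation of Section \ref{sec:prelim} for $\Lambda$, and
the same notation with primes for $\Lambda'$.

\begin{definition}\label{maximum}
(See \cite[Definitions 3.2 and 4.1]{BG2}.)
A zone $D_j$ is a \emph{maximum zone} if, for each slice $T_\ell$ containing $\lambda_j$, we
have $q_j=\max Q_\ell$ and $q_j>\beta_\ell$. The maximum zones are denoted by
$M_1\prec M_2\prec\cdots$. A slice $T_\ell$ is \emph{transverse} if $Q_\ell$ is not a point and
$\mu_\ell(q)\equiv q$, or if $p=1$ and $q_0=q_1\le\beta_1$. All other slices are
\emph{coherent}.
\end{definition}

\begin{definition}\label{sigmatau}
(See \cite[Propositions 4.4 and 4.7]{BG} and \cite[Sections 3 and 4]{BG2}.)
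The \emph{characteristic permutation} $\sigma$ is a bijection between the maximum zones of
$\Lambda$ and $\Lambda'$. The \emph{characteristic correspondence} $\tau$ is a bijection
between their coherent slices, with a sign attached to each slice. Of the relations that they
satisfy we use only the following, where $k=\tau(\ell)$.\newline
$(\sigma)$ \ $\tord(M_i,M'_{\sigma(i)})=\tord(M_i,T')$.\newline
$(\tau1)$ \ $Q'_k=Q_\ell$ and $\mu'_k\equiv\mu_\ell$. In particular,
$\beta'_k=\beta_\ell$.\newline
$(\tau2)$ \ If $\tau$ is positive on $T_\ell$, then
$$\tord(D_{\ell-1},D'_{k-1})=q_{\ell-1}=q'_{k-1},\qquad \tord(D_\ell,D'_k)=q_\ell=q'_k.$$
If it is negative, the same holds with $k-1$ and $k$ interchanged.\newline
$(\tau3)$ \ If $\min Q_\ell=\beta_\ell$, then $\tord(\gamma',Y_\ell)=\tord(\gamma',T)$ for some
$\gamma'\in C'_k$.
\end{definition}

\begin{remark}\label{rem:tau}
Relations $(\tau1)$ and $(\tau2)$ are those displayed in \cite[Proposition 4.6]{BG2}.
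Relation $(\tau3)$ is a special case of the equality $\tord(\gamma',T_\ell)=\tord(\gamma',T)$
for all arcs $\gamma'$ of $T'_{\tau(\ell)}$. That equality is a property of $\tau$ recorded in
\cite{BG2}, in Step 2 of the proof of Theorem 5.3, with a reference to
\cite[Proposition 4.7]{BG}. We list $(\tau3)$ as part of the definition because $(\tau1)$ and
$(\tau2)$ alone may fail to single out $k$ when $\min Q_\ell=\beta_\ell$. For example, let
$T=\{|y|\le x\}$ and let $T'$ be the graph of $y^2/x$ over $T$. Each slice of $T$ satisfies
$(\tau1)$ and $(\tau2)$ with both slices of $T'$, and $(\tau3)$ selects the slice lying above
it.
\end{remark}

For a coherent slice $T_\ell$, let
$$P_\ell=\{\gamma\in Y_\ell:q(\gamma)>\beta_\ell\}.$$
Since $q$ is monotone on $Y_\ell$, this is a zone. It contains $C_\ell$. If $Q_\ell$ is a point,
then $P_\ell=Y_\ell$ by Remark \ref{point} and Definition \ref{maximum}. Otherwise
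$q-\mu_\ell(q)$ is a non-negative affine function which is not identically zero, so
\begin{equation}\label{strict}
\mu_\ell(q)<q\quad\text{in the interior of }Q_\ell.
\end{equation}

\begin{lemma}\label{coherent}
Let $T_\ell$ be a coherent slice, and let $k=\tau(\ell)$.\newline
\emph{(a)} The shadows of two arcs of $P_\ell$ are either equal or disjoint.\newline
\emph{(b)} If $\gamma\prec\delta$ are separated arcs of $P_\ell$, then $\sg(\gamma,\delta)$ is
the sign of $\tau$ on $T_\ell$.\newline
\emph{(c)} If $\gamma\in C_\ell$, then $Z(\gamma)\subseteq C'_k$.
\end{lemma}

\begin{proof}
(a) Let $\gamma,\delta\in P_\ell$ be non-separated. By Lemma \ref{basic}(b), it is enough to
show that $q(\gamma)=q(\delta)$. Suppose that $q(\gamma)<q(\delta)$. By
Proposition \ref{zones}, we may assume that both arcs lie in $T_\ell$. Then (\ref{slice}) gives
$$q(\gamma)\le\tord(\gamma,\delta)=\min\big(\mu_\ell(q(\gamma)),\mu_\ell(q(\delta))\big).$$
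Hence $\mu_\ell(q(\gamma))=q(\gamma)$ and $\mu_\ell$ is increasing. By (\ref{strict}),
$q(\gamma)=\min Q_\ell$. Thus $q(\gamma)=\min\mu_\ell=\beta_\ell$, which contradicts
$\gamma\in P_\ell$.

(b) Reversing orientations, which does not affect the statements, we may assume that $\tau$ is
positive on $T_\ell$ and that the supporting arc of $T_\ell$, if there is one, is
$\lambda_{\ell-1}$. The supporting arc of $T'_k$ is then $\lambda'_{k-1}$, and
$q_{\ell-1}>\beta_\ell$.

By (a) and (\ref{between}), the arcs of $P_\ell$ with a given shadow form a zone. Therefore a
separated pair $\gamma\prec\delta$ stays separated when $\gamma$ is moved to the left, or
$\delta$ to the right, within $P_\ell$. By Lemma \ref{connected}, its sign does not change.
So all such pairs have the same sign. By Lemma \ref{basic}(c), it remains to find arcs
$\lambda\prec\theta$ in $P_\ell$ and $\lambda'\prec\theta'$ in $V(T')$ with
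\begin{equation}\label{test}
\min\big(\tord(\lambda,\lambda'),\tord(\theta,\theta')\big)>\tord(\lambda,\theta).
\end{equation}
If $q_\ell>\beta_\ell$, then $(\tau2)$ provides such arcs $\lambda\in D_{\ell-1}$,
$\lambda'\in D'_{k-1}$, $\theta\in D_\ell$ and $\theta'\in D'_k$, since
$\tord(\lambda,\theta)=\beta_\ell$.

If $q_\ell=\beta_\ell$, take $\theta'\in C'_k$ as in $(\tau3)$ and put
$s=\mu_\ell(\tord(\theta',T))$. Then $\beta_\ell<s<\kappa_\ell\le q_{\ell-1}$, and
$s<\tord(\theta',T)$ by (\ref{strict}). By $(\tau2)$ and $(\tau3)$, there are
$\lambda\in D_{\ell-1}$, $\lambda'\in D'_{k-1}$ and $\theta\in Y_\ell$ such that
$\tord(\lambda,\lambda')>s$ and $\tord(\theta,\theta')>s$. By (\ref{slice}),
$\tord(\lambda',\theta')=s$, so $\tord(\lambda,\theta)=s$ and (\ref{test}) holds. Finally,
$\theta\in P_\ell$ because $q(\theta)>s$, and $\lambda\prec\theta$ because
$\mu(D_{\ell-1})\ge\kappa_\ell>s$.

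(c) We keep the orientations chosen in (b). Let $\gamma'\in Z(\gamma)$. If $Q_\ell$ is a point,
take the four arcs of the first case above. By (b) and Lemma \ref{basic}(c), we have
$\lambda'\prec\gamma'\prec\theta'$ and
$\tord(\lambda',\gamma')=\tord(\gamma',\theta')=\beta_\ell$. Thus $\gamma'\in C'_k$.

If $Q_\ell$ is not a point, put $s=\mu_\ell(q(\gamma))$, so that
$\beta_\ell<s<\min(\kappa_\ell,q(\gamma))$. Choose $\lambda\in D_{\ell-1}$ and
$\lambda'\in D'_{k-1}$ with $\tord(\lambda,\lambda')>s=\tord(\lambda,\gamma)$. By (b) and
Lemma \ref{basic}(c), we have $\lambda'\prec\gamma'$ and $\tord(\lambda',\gamma')=s$.
Since $s>\beta'_k$, the arc $\gamma'$ precedes $D'_k$, and $\gamma'\in C'_k$ by (\ref{slice}).
\end{proof}

We call a maximum zone $D_j$ \emph{narrow} if $\mu(D_j)\ge q_j$.

\begin{lemma}\label{climb}
Suppose that $T$ contains a separated pair of arcs. Then for each $\gamma\in V(T)$ there is an
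arc $\eta$ with $\tord(\gamma,\eta)\ge q(\gamma)$ which belongs to one of the zones $P_\ell$ or
to a narrow maximum zone.
\end{lemma}

\begin{proof}
The assumption excludes the case $p=1$, $q_0=q_1\le\beta_1$. Suppose that $\gamma$ lies in none
of the zones $P_m$, and let $T_\ell$ be any slice containing $\gamma$. Then $Q_\ell$ is not a
point, and $\mu_\ell(q(\gamma))=q(\gamma)$. This is clear if $T_\ell$ is transverse, and follows
from $\beta_\ell\le\mu_\ell(q(\gamma))\le q(\gamma)\le\beta_\ell$ if it is coherent.
By (\ref{slice}), the supporting arc $\tilde\lambda$ of $T_\ell$ satisfies
$\tord(\gamma,\tilde\lambda)\ge q(\gamma)$, so we may replace $\gamma$ with $\tilde\lambda$.
If $\gamma$ is the other boundary arc of $T_\ell$, this increases $q$ strictly, since
$q(\tilde\lambda)\ge\kappa_\ell>\beta_\ell=q(\gamma)$.

After finitely many such steps we reach either one of the zones $P_m$, or an arc $\lambda_j$
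outside them which is the supporting arc of each slice $T_\ell$ containing it. In the second
case $q_j=\kappa_\ell>\beta_\ell$ for these slices. They are transverse, because
$\lambda_j\notin P_\ell$, so $q_j=\max Q_\ell$. Thus $D_j$ is a maximum zone, and it is narrow
by Proposition \ref{zones}.
\end{proof}

\section{The $\sigma\tau$-pizza invariant}\label{sec:invariant}

\begin{definition}\label{equivalent}
The \emph{$\sigma\tau$-pizza} of a normal pair is the collection
$(\Lambda,\Lambda',\sigma,\tau)$. Two $\sigma\tau$-pizzas are \emph{combinatorially equivalent}
if they have the same toppings of $\Lambda$, the same toppings of $\Lambda'$, the same
$\sigma$, and the same signed correspondence $\tau$.
\end{definition}

\begin{theorem}\label{complete}\emph{(Birbrair and Gabrielov \cite[Theorem 5.3]{BG2}.)}
If normal pairs $(T,T')$ and $(S,S')$ of H\"older triangles have combinatorially equivalent
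$\sigma\tau$-pizzas, then there is an outer bi-Lipschitz homeomorphism
$H:T\cup T'\to S\cup S'$ which maps $T$ onto $S$ and $T'$ onto $S'$, preserving their
orientations.
\end{theorem}

\begin{proof}
{\bf Step 1.} Choose minimal pizzas on $T$ and $S$, with arcs $\lambda_\ell$ and $\theta_\ell$.
Define $h:T\to S$ on each $T^t$ so that it sends $\lambda_\ell(t)$ to $\theta_\ell(t)$ and is
affine, in the coordinates of Lemma \ref{coordinate}, between these points. Corresponding
slices have equal exponents, so $h$ is an orientation-preserving arc isometry. It preserves $q$
by (\ref{slice}) and the equality of the toppings. Hence it takes the zones $D_\ell$, $C_\ell$,
$P_\ell$ and $M_i$ of $T$ to the corresponding zones of $S$.

Extend $h$ to $X=T\cup\gamma'_1\cup\gamma'_2$ by sending the boundary arcs of $T'$ to those of
$S'$. Since the pair is normal, $\gamma_i$ lies in the shadow of $\gamma'_i$ in $T$, and
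Lemma \ref{basic}(a) gives
$$\tord(\gamma,\gamma'_i)=\min\big(q(\gamma_i),\tord(\gamma,\gamma_i)\big)
\quad\text{for }\gamma\in V(T).$$
Also, $\tord(\gamma'_1,\gamma'_2)=\min_k\beta'_k$. The same formulas hold for $(S,S')$, so the
extended map is a well defined arc isometry preserving $q$. It preserves the sign of any
separated pair containing $\gamma'_1$ or $\gamma'_2$, since these are the first and the last
arcs of $T'$. By Theorem \ref{extension} and Proposition \ref{criterion}, it remains to show
that $h$ preserves the signs of separated pairs of arcs of $T$.

{\bf Step 2.} Call such a pair \emph{bad} if $h$ changes its sign, and suppose that
$(\gamma,\delta)$ is bad. Lemma \ref{connected}, applied to $T$ and to $S$, shows that the pair
stays bad when one of its arcs is moved within a zone whose arcs are all separated from the
other one.

The zone $\{\eta\in V(T):\tord(\gamma,\eta)\ge q(\gamma)\}$ has this property, because the
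shadows of its arcs lie in $Z(\gamma)$. By Lemma \ref{climb}, we may therefore assume that
$\gamma$, and likewise $\delta$, lies in one of the zones $P_\ell$ or in a narrow maximum zone.

If $\gamma\in P_\ell$, then $P_\ell$ has this property as well. Indeed, suppose that
$Z(\eta)$ meets $Z(\delta)$ for some $\eta\in P_\ell$. Then $Z(\eta)\ne Z(\gamma)$, so these two
shadows are disjoint by Lemma \ref{coherent}(a). The intersecting zones $Z(\eta)$ and
$Z(\delta)$ lie on the same side of $Z(\gamma)$, that is,
$\sg(\gamma,\eta)=\sg(\gamma,\delta)$. The same is true for the images under $h$, so
$(\gamma,\eta)$ is bad. But $P_\ell$ contains no bad pairs, by Lemma \ref{coherent}(b) and the
equality of the signs of $\tau$. Thus we may move $\gamma$ into the core $C_\ell$. We then do
the same with $\delta$.

{\bf Step 3.} Now $\gamma\in A$ and $\delta\in B$, where each of $A$ and $B$ is the core of a
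coherent slice or a narrow maximum zone. We have $A\ne B$, since such a core contains no bad
pairs and a narrow maximum zone contains no separated pairs. Let $A'$ and $B'$ be the cores or
maximum zones of $\Lambda'$ assigned to $A$ and $B$ by $\tau$ or $\sigma$. They are different
members of the chain (\ref{chain}) for $\Lambda'$.

We have $\tord(\gamma,A')=q(\gamma)$. For a core this follows from Lemma \ref{coherent}(c), and
for a narrow maximum zone from $(\sigma)$ and the non-archimedean property. Similarly,
$\tord(\delta,B')=q(\delta)$. By Lemma \ref{basic}(c), $\sg(\gamma,\delta)=+$ if, and only if,
$A'\prec B'$. The same rule computes $\sg(h(\gamma),h(\delta))$. The positions of $A'$ and $B'$
in the chain are determined by $\sigma$, $\tau$ and the toppings, so they are the same for both
pairs. Hence $(\gamma,\delta)$ is not bad. This contradiction proves the theorem.
\end{proof}

\end{document}
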